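\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb,array}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ver}{\mathcal{V}}
\newcommand{\Irr}{\mathcal{L}}
\newcommand{\Kac}{\mathcal{K}}
\newcommand{\Stag}{\mathcal{I}}
\newcommand{\fuse}{\times_{\!f}}
\newcommand{\LM}[2]{\mathsf{LM}(#1,#2)}
\newcommand{\row}{\rightarrow}
\newcommand{\col}{\downarrow}
\newcommand{\eps}{\epsilon}
\newcommand{\lat}[1]{\mathsf{#1}}
\newcommand{\red}[1]{\overline{#1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Logarithmic Couplings in Ranks Two and Three]{Logarithmic $\mathsf{M}(p',p)$ Minimal Models \\ and their Couplings in Ranks Two and Three}
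\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The logarithmic couplings of the chiral logarithmic minimal models are derived in closed form from the fusion product, for all coprime $p,p'\geqslant2$. They follow from one operator identity, which holds in every fusion product of Kac modules and irreducible modules and at every depth in the embedding diagrams. The nilpotent part of $L_0$ splits into a row part and a column part. Lowering and then raising with a singular vector operator gives a linear combination of the two, up to a term of second order, and the coefficients are explicit products which do not depend on the modules being fused. In rank $2$, this proves and generalises the two conjectures of Mathieu and Ridout on couplings. In rank $3$, it gives closed formulae for the couplings of all the rank $3$ modules of Rasmussen and Pearce: each is a sum or a product of two rank $2$ couplings. The pairs of staggered modules which clash in the Gurarie-Ludwig argument are shown to lie together inside these modules.
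\end{abstract}

\maketitle

\section{Introduction} \label{secIntro}

Crossing probabilities and other non-local observables of critical lattice models are described by conformal field theories in which $L_0$ has Jordan cells. The conformal dimensions do not fix the correlation functions of such a theory. One also needs the logarithmic couplings, which measure how the partner of a singular vector is attached to the primary state above it. The best known are the values $-\tfrac58$ and $\tfrac56$ associated with the energy-momentum tensor at $c=0$ \cite{GL,MR07}.

Recall that the minimal model $\mathsf{M}(p',p)$, with $p,p'\geqslant2$ coprime, has central charge and conformal dimensions
\begin{equation} \label{eqnCH}
c(t)=13-6t-6t^{-1},\qquad h_{r,s}(t)=\frac{(rt-s)^2-(t-1)^2}{4t},\qquad t=\frac{p}{p'}.
\end{equation}
Mathieu and Ridout \cite{MR} constructed logarithmic extensions of $\mathsf{M}(2,p)$ by repeatedly fusing a reducible module of dimension $h_{1,2}$, and dual theories by doing the same with $h_{2,1}$. They obtained the couplings $\beta_{1,p+n}$ for $n\leqslant4$, and $\beta_{1,2p+1}$, as functions of $p$. They conjectured a product formula for all $n<p$, and also the relation $\beta_{3,p-n}=-\tfrac{2n}{p}\beta_{1,p+n}$.

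Rank $2$ has since been studied extensively. Kyt\"ol\"a and Ridout \cite{KR} developed the theory of staggered modules. Vasseur, Jacobsen and Saleur \cite{VJS} proposed that a coupling is the limit of a norm divided by a difference of dimensions as $c$ is varied, and tested this on the lattice (see also \cite{GV}). The norm in question is given by a formula of Zamolodchikov \cite{Zam}, proved by Yanagida \cite{Yan}. Closed expressions for families of couplings appear in \cite{Rid,Cro,NR}, and Nivesvivat and Ribault \cite{NR} compared theirs, obtained at generic $c$, with the first conjecture above. The values for ordinary staggered modules are therefore expected, and we do not claim them as a discovery. These arguments, however, do not derive them from the fusion product. That product is now rigorously available \cite{CJORY,MS}, and its first-row summands have been identified in \cite{MY,Xu}.

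Much less is known when both generators are fused together. Jordan cells of rank $3$ then appear. Eberle and Flohr \cite{EF} computed the first examples and related their parameters to those of rank $2$ modules, and Rasmussen and Pearce \cite{RP} conjectured the general fusion rules. Rank $3$ modules have also been constructed for the triplet algebras \cite{Nak} and studied in bulk theories \cite{NR,HS}. We know of no general formula for the couplings of the chiral rank $3$ modules. Nor do we know of one for the deeper Jordan cells which arise when the Kac modules being fused are not highest weight modules.

The aim of this article is to obtain all of these couplings from one identity. Its coefficients are built from
\begin{equation} \label{eqnB}
B_{m,n}=t^{-2mn}\prod_{\substack{1-m\leqslant i\leqslant m,\ 1-n\leqslant j\leqslant n\\ (i,j)\neq(0,0)}}(it-j),
\end{equation}
which is non-zero if $n<p$ or $m<p'$. Borrowing the arrows from \cite{Rid}, we put
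\begin{equation} \label{eqnBetas}
\beta^{\row}_{m,n}=\begin{cases}\dfrac{t}{n}B_{m,n}&\text{if }n<p,\\[1mm]0&\text{otherwise,}\end{cases}
\qquad
\beta^{\col}_{m,n}=\begin{cases}-\dfrac{1}{m}B_{m,n}&\text{if }m<p',\\[1mm]0&\text{otherwise.}\end{cases}
\end{equation}
We show that in any fusion product of Kac modules, the nilpotent part $N$ of $L_0$ is a sum $N_\row+N_\col$ of commuting operators of square zero. If $A_{m,n}$ creates the singular vector at grade $mn$, where $n<p$ or $m<p'$, then $A_{m,n}A_{m,n}^\dag$ acts on the corresponding multiplicity space as $\beta^\row_{m,n}N_\row+\beta^\col_{m,n}N_\col$, modulo $N^2$.

Section~\ref{secNotation} fixes notation and lists the results that we quote. Section~\ref{secPerc} explains the mechanism for percolation, and Section~\ref{secGeneral} states and proves the identity (Theorem~\ref{thmMain}). The rank $2$ and rank $3$ couplings are extracted in Sections~\ref{secRank2} and~\ref{secRank3}, and Section~\ref{secIncons} applies them to the Gurarie-Ludwig obstruction. Two technical appendices follow the conclusions. The first shows that the relevant fusion products are limits of modules at generic central charge. The second restricts their composition factors.

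\section{Notation} \label{secNotation}

We impose no ordering on $p$ and $p'$, so every statement has a mirror image in which they are exchanged, along with rows and columns. For $u\in\ZZ$, let $\Ver(u)$ and $\Irr(u)$ be the Verma and irreducible modules of dimension $\Delta_u=(u^2-(p-p')^2)/4pp'$. They depend only on $|u|$. We write $\Irr_{r,s}=\Irr(pr-p's)$. All modules at $c=c(t)$, except for the Verma modules, will have finite length with factors among the $\Irr(u)$. The generalised $L_0$-eigenspaces of $W$ are denoted by $W_{[h]}$. The operator $N$ which acts on $W_{[h]}$ as $L_0-h$ commutes with the Virasoro algebra, and we write $N_W$ when the module must be specified. The linear anti-involution $L_k\mapsto L_{-k}$ is denoted by $\dag$.

We quote four groups of results.

\emph{Verma modules} \cite{IK}. The \emph{class} of $\Ver(pm-p'n)$ consists of the $\Ver(u)$ with $u\equiv\pm pm\pm p'n\pmod{2pp'}$. Ordered by $|u|$, it falls into \emph{tiers}. If $p'\nmid m$ and $p\nmid n$, the class is a braid: tier $0$ contains one module, whose dimension is in the Kac table, and every later tier contains two. Otherwise it is a chain, with one module in each tier. The composition factors of $\Ver(u)$ are $\Irr(u)$ and the irreducibles of all later tiers, each occurring once. We call $(m,n)\in\ZZ_+^2$ a \emph{link} if $n<p$ or $m<p'$. The links label the inclusions $\Ver(pm+p'n)\subset\Ver(pm-p'n)$ between consecutive tiers, in every class with $pp'\nmid u$.

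\emph{Singular vectors} \cite[Fact 1.1 and Thm.~1.2]{Yan}. For every $t\neq0$, a singular vector at grade $mn$ in the Verma module of dimension $h_{m,n}(t)$ is created by an operator $A_{m,n}=L_{-1}^{mn}+\cdots$, whose coefficients are Laurent polynomials in $t$. On a highest weight state of dimension $h_{m,n}(t)+\ell$,
\begin{equation} \label{eqnNorm}
A_{m,n}^\dag A_{m,n}=\nu_{m,n}\,\ell+O(\ell^2),\qquad \nu_{m,n}=\frac{2tB_{m,n}}{n-mt}.
\end{equation}
(In \cite{Yan}, $t$ is inverted and the constant reads $2\prod(it^{1/2}+jt^{-1/2})$, over the range in (\ref{eqnB}) with $(m,n)$ also omitted. Replacing $j$ by $-j$ in the factors changes this product by a sign, since only the $2m-1$ factors with $j=n$ are unpaired. This gives (\ref{eqnNorm}).)

\emph{Fusion} \cite{CJORY,HLZ}. Our modules form a braided tensor category. The product $\fuse$ is right exact and is universal for $P(1)$-intertwining maps. At transcendental $t$, the quotient of the Verma module by its singular vector at grade $rs$ is irreducible. There are then non-zero intertwining maps of types $(1,2)\otimes(1,s)\to(1,s\pm1)$ and $(r,1)\otimes(1,s)\to(r,s)$ \cite{FZ,CJORY}.

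\emph{Kac modules} \cite{MRR}, \cite[Thm.~1.1 and Sec.~2.3]{MS}. The Kac module $\Kac_{r,s}$ has character $\ch\Ver(pr-p's)-\ch\Ver(pr+p's)$. For $r\leqslant p'$, it is a highest weight module, namely the module $\mathcal{M}_{r,s}$ of \cite{MR}. In this range, $\Kac_{r,kp}$ and $\Kac_{p',b}$ are irreducible, where $0<b<p$, and the others have length two:
\begin{equation} \label{eqnKacStructure}
0\longrightarrow\Irr_{r,(k+2)p-b}\longrightarrow\Kac_{r,kp+b}\longrightarrow\Irr_{r,kp+b}\longrightarrow0.
\end{equation}
The fusion identity is $\Kac_{1,1}$. The $\Kac_{r,s}$ with $r\leqslant p'$ and $s\leqslant p$ are rigid and self-dual, so fusing with them is exact. For all $r$ and $s$, we have $\Kac_{r,1}\fuse\Kac_{1,s}\cong\Kac_{r,s}$ and an exact sequence
\begin{equation} \label{eqnMS}
0\longrightarrow\Kac_{r,s-1}\longrightarrow\Kac_{1,2}\fuse\Kac_{r,s}\longrightarrow\Kac_{r,s+1}\longrightarrow0,
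\end{equation}
with $\Kac_{r,0}=0$. It splits if $p\nmid s$, and its middle term has $N\neq0$ if $p\mid s$.

Finally, we need a way of separating new states from descendants. A \emph{gauge} at $h=\Delta_u$ is an element $E$ of degree zero in the universal enveloping algebra which acts as $1$ on $\Irr(u)_{[h]}$ and as $0$ on every other $\Irr(v)_{[h]}$. Finitely many of these spaces are non-zero, and they are inequivalent irreducible modules over the degree zero subalgebra. Gauges therefore exist by the density theorem. On $W_{[h]}$, the eigenvalues of $E$ are $0$ and $1$. Let $e_h$ be the spectral projection for the eigenvalue $1$, and put $W^h=e_hW_{[h]}$. Then $e_h$ commutes with all homomorphisms, and $\dim W^h$ is the multiplicity of $\Irr(u)$ in $W$.

For a link $(m,n)$, with $h=h_{m,n}$ and $h'=h+mn$, we define
\begin{equation} \label{eqnZ}
Z_{m,n}=e_{h'}A_{m,n}\,e_h\,A_{m,n}^\dag e_{h'}.
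\end{equation}
Near the top of a module, the projections can be dropped.

\begin{lemma} \label{lemGauge}
Let $h$ be the lowest dimension occurring in $W$, and let $P$ be an operator on $W_{[h]}$ of rank at most $1$ which commutes with $L_0$. Suppose that $A$ creates a singular vector of dimension $h'$ in the Verma module of dimension $h$. Then $APA^\dag=e_{h'}APA^\dag e_{h'}$ on $W_{[h']}$.
\end{lemma}
\begin{proof}
By the Poincar\'e-Birkhoff-Witt theorem, a gauge at $h'$ acts as $1$ on every singular vector of dimension $h'$, both in $W$ and in its contragredient. Write $P=\phi\otimes\xi$. Both $\phi$ and $\xi$ are highest weight vectors, so $A\phi$ and $\xi\circ A^\dag$ are singular or zero.
\end{proof}

\section{$\LM{2}{3}$: Critical Percolation} \label{secPerc}

Take $t=\tfrac32$ and consider $\Stag_{1,4}=\Kac_{1,2}\fuse\Kac_{1,3}$. Replace $t$ by $\tau=te^\eps$. The product then decomposes into two irreducible modules, of dimensions
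\[
h_{1,2}(\tau)=-\tfrac12\eps+\cdots\qquad\text{and}\qquad h_{1,4}(\tau)=1-\tfrac52\eps+\cdots.
\]
Two states have dimension close to $1$. On them, $L_{-1}L_1$ has eigenvalues $2h_{1,2}(\tau)$ and $0$, while $L_0-h_{1,4}(\tau)$ has eigenvalues $2\eps+\cdots$ and $0$. The two operators are thus proportional, with ratio tending to $-\tfrac12$. If $\Stag_{1,4}$ is a limit of the generic modules, it follows that $L_{-1}L_1=-\tfrac12N$ at dimension $1$, which is the statement $\beta_{1,4}=-\tfrac12$. This is the limit prescription of \cite{VJS}, written as an operator identity.

\begin{table}[ht]
\setlength{\extrarowheight}{4pt}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$(m,n)$ & $(1,1)$ & $(1,2)$ & $(3,1)$ & $(1,4)$ & $(3,2)$ & $(1,5)$\\[1mm]\hline
$h\to h'$ & $0\to1$ & $0\to2$ & $2\to5$ & $1\to5$ & $1\to7$ & $2\to7$\\[1mm]\hline
$\beta^\row_{m,n}$ & $-\tfrac12$ & $-\tfrac5{18}$ & $-420$ & $0$ & $-\tfrac{10780000}{243}$ & $0$\\[1mm]\hline
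$\beta^\col_{m,n}$ & $\tfrac13$ & $\tfrac{10}{27}$ & $0$ & $\tfrac{2800}{9}$ & $0$ & $\tfrac{4312000}{81}$\\[1mm]\hline
\end{tabular}
\vspace{2mm}
\caption{The constants (\ref{eqnBetas}) for the first links in the class of the vacuum at $c=0$.} \label{tabPerc}
\end{table}

Table~\ref{tabPerc} evaluates (\ref{eqnBetas}) for the first few links. In \cite{MR}, singular vectors are normalised by the coefficient of $L_{-mn}$. This multiplies the entries for $(1,2)$ by $\tfrac94$, giving $-\tfrac58$ and $\tfrac56$, and the entry for $(3,1)$ by $\tfrac1{36}$, giving $-\tfrac{35}3$. Notice also that the two routes from $0$ to $5$ give the same product,
\begin{equation} \label{eqnRoutes}
-\tfrac12\cdot\tfrac{2800}{9}=\tfrac{10}{27}\cdot(-420)=-\tfrac{1400}{9}.
\end{equation}
This number will turn out to be a rank $3$ coupling.

Three things are needed to turn the calculation above into a general theorem. First, fusion products must be shown to be limits of generic modules. Second, we need the eigenvalue of $Z_{m,n}$ on a generic module whose highest weight lies many tiers before the link, where (\ref{eqnNorm}) does not apply directly. Third, we must control the limit when four generic modules collide.

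\section{General $\LM{p'}{p}$ Theories} \label{secGeneral}

Let $X$ be a quotient of a finite direct sum of fusion powers of $\Kac_{2,1}$, and let $Y$ be the same for $\Kac_{1,2}$. On $W=X\fuse Y$, we have the commuting endomorphisms
\begin{equation}
N_\col=N_X\fuse\id\qquad\text{and}\qquad N_\row=\id\fuse N_Y.
\end{equation}
By (\ref{eqnMS}), every Kac module has the form $X\fuse Y$. So does every irreducible module (Appendix~\ref{appFactors}), and hence so does every fusion product of such modules.

\begin{theorem} \label{thmMain}
On $W$, we have $N=N_\row+N_\col$ and $N_\row^2=N_\col^2=0$. For every link $(m,n)$, every choice of gauges and every $v\in W^{h'}$, where $h'=h_{m,n}+mn$,
\begin{equation} \label{eqnMain}
Z_{m,n}v\equiv\beta^\row_{m,n}N_\row v+\beta^\col_{m,n}N_\col v\pmod{N^2W^{h'}}.
\end{equation}
\end{theorem}

Exchanging $p$ and $p'$ sends $B_{m,n}(t)$ to $B_{n,m}(t^{-1})=-tB_{m,n}(t)$, and so exchanges $\beta^\row$ and $\beta^\col$. We may therefore fix a link with $n<p$. Drop its indices from $A$, $B$, $\nu$ and $Z$, and write
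\begin{gather*}
m=lp'+a\quad(0\leqslant a<p'),\qquad w=pm+p'n,\qquad w'=pm-p'n,\qquad w''=w'-2lpp',\\
\mathcal{X}=w+2pp'\ZZ,\qquad\mathcal{Y}=w'+2pp'\ZZ.
\end{gather*}
Then $h=\Delta_{w'}$ and $h'=\Delta_w$. For integers $\rho$ and $\sigma$, put
\begin{equation} \label{eqnXY}
x=p\rho+p'\sigma,\qquad y=p\rho-p'\sigma.
\end{equation}
The conditions $x\in\mathcal X$ and $y\in\mathcal Y$ are equivalent, and they imply $\rho\equiv m\pmod{p'}$ and $\sigma\equiv n\pmod p$. Every pair in $\mathcal X\times\mathcal Y$ arises in this way. Neither set contains $0$.

The class of $w$ consists of the $\Ver(u)$ with $u\in\mathcal X\cup\mathcal Y$. If $a=0$, it is a chain in which $|w'|$ immediately precedes $w$, and we have $\mathcal Y=-\mathcal X$ and $w''=-w$. If $a\neq0$, it is a braid. To see its tiers, put $x_0=pa+p'n-pp'$ and $y_0=pa-p'n$, and note that $|x_0|+|y_0|<pp'$. Tier $d$ then consists of $\pm dpp'+y_0\in\mathcal Y$ when $d\equiv l\pmod2$, and of $\pm dpp'+x_0\in\mathcal X$ otherwise. In particular, tier $l$ is $\{w',w''\}$ and $w$ is in tier $l+1$.

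We now deform. Let $\tau=te^\eps$, and let $\lat K_{r,s}$ be the irreducible module over $\CC((\eps))$ with central charge $c(\tau)$ and dimension $h_{r,s}(\tau)$. In a deformed module, the subscript $[h]$ collects the $L_0$-eigenvalues which reduce to $h$. Hensel's lemma defines $e_h$ as the projection onto the eigenvalues of $E$ which reduce to $1$. It still commutes with homomorphisms, and also with specialisation. We define $Z$ by (\ref{eqnZ}), using $A_{m,n}(\tau)$.

The space $\lat K_{r,s}^{h'}$ has dimension at most $1$, so $Z$ acts on it as a scalar. To describe this scalar, let $\kappa=\nu w'/4pp'=-B/2p'$ and
\begin{equation} \label{eqnG}
g(x,y)=\begin{cases}x-w&\text{if }l=0,\\[1mm]\dfrac{(x-w)(y-w'')}{2lpp'}&\text{if }l\geqslant1.\end{cases}
\end{equation}

\begin{proposition} \label{propEigen}
Let $\rho$ and $\sigma$ be non-zero integers with $x\in\mathcal X$. Then $Z$ acts on $\lat K^{h'}_{|\rho|,|\sigma|}$ as $\kappa\,g(x,y)\,\eps+O(\eps^2)$.
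\end{proposition}
\begin{proof}
The method is to compare Verma modules along the curves on which one embeds in another, as in the theory of deformed highest weight categories \cite{Fie}. Let $\lat V(u)$ be the Verma module over $\CC[[\eps,\eta]]$ with central charge $c(\tau)$ and dimension
\[
\frac{c(\tau)-1}{24}+\frac{u^2+\eta}{4pp'}.
\]
If $\Irr(w)$ occurs in $\Ver(u)$, then $\lat V(u)^{h'}$ is free of rank $1$, and $Z$ acts on it as a power series $z_u$. Given (\ref{eqnXY}), put $r=|\rho|$ and $s=|\sigma|$, and consider the curve
\begin{equation} \label{eqnCurve}
\eta=p^2r^2(e^\eps-1)+p'^2s^2(e^{-\eps}-1)=xy\,\eps+O(\eps^2).
\end{equation}
On it, $\lat V(x)$ and $\lat V(y)$ have dimensions $h_{r,s}(\tau)$ and $h_{r,s}(\tau)+rs$, in some order. One therefore embeds in the other. If $z_x$ and $z_y$ are both defined, they agree on this curve.

We claim that $z_u$ has no constant term and that its linear part is
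\begin{equation} \label{eqnLinear}
\kappa\eps\,g\Bigl(x,\frac{\eta}{x\eps}\Bigr)\quad\text{if }u=x\in\mathcal X,\qquad\qquad
\kappa\eps\,g\Bigl(\frac{\eta}{y\eps},y\Bigr)\quad\text{if }u=y\in\mathcal Y.
\end{equation}
These are linear forms in $(\eps,\eta)$, because $g$ is affine in each variable. When $a=0$, both prescriptions apply to each module. They are consistent, since $g(x,y)=g(-y,-x)$ in that case.

If $u=w$, or if $l\geqslant1$ and $u=w''$, then $\Irr(w')$ does not occur in $\Ver(u)$. Thus $e_h=0$ and $z_u=0$, as claimed.

Next take $u=w'$. Let $v$ be the highest weight vector, and let $h_{m,n}(\tau)+\ell$ be its dimension. The vector $e_{h'}Av$ generates $\lat V(w')^{h'}$, so $z_{w'}v=A^\dag e_{h'}Av$. Modulo $\ell$, the vector $Av$ is singular. Hence $(1-e_{h'})Av$ is divisible by $\ell$, and $A^\dag$ maps every vector of grade $mn$ to a multiple of $\ell v$. It follows that $z_{w'}v=A^\dag Av+O(\ell^2)$. By (\ref{eqnNorm}), the linear part of $z_{w'}$ is $\nu(\eta-ww'\eps)/4pp'$, which agrees with (\ref{eqnLinear}).

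Every remaining $u$ lies in a tier before that of $w'$, and we use descending induction on the tier. Consider the two modules of the next tier in a braid, or the next two modules in a chain. Both contain $\Irr(w)$. We may represent $u$ by $x\in\mathcal X$ and these two modules by $y_1,y_2\in\mathcal Y$, or else do the same with $\mathcal X$ and $\mathcal Y$ exchanged. In the first case, $z_x$ agrees with $z_{y_i}$ on a curve tangent to the line $\eta=xy_i\eps$. Its constant term therefore vanishes, and its linear part equals $\kappa\eps g(x,y_i)$ on that line. The two lines are distinct, so they determine the linear part, which must be (\ref{eqnLinear}). The second case is identical.

Finally, $\lat K_{r,s}$ is a quotient of $\lat V(x)$ or $\lat V(y)$ restricted to the curve (\ref{eqnCurve}). There, both forms in (\ref{eqnLinear}) equal $\kappa g(x,y)\eps$ to first order.
\end{proof}

The property of $g$ that matters is that it separates the two Kac labels. Indeed, $g=G'(\rho)+G(\sigma)$, where
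\begin{equation} \label{eqnSeparate}
\begin{aligned}
G'(\rho)&=p(\rho-m),&G(\sigma)&=p'(\sigma-n)&&(l=0),\\
G'(\rho)&=\frac{p^2(\rho-a)^2}{2lpp'},&G(\sigma)&=-\frac{p'^2(\sigma-n-lp)^2}{2lpp'}&&(l\geqslant1).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
The assertions pass to direct sums and, by right exactness, to quotients of $X$ and $Y$. By Proposition~\ref{propLattices}, we may therefore assume the following.
\begin{itemize}
\item $X$ and $Y$ are summands of fusion powers, and are the reductions modulo $\eps$ of $\CC[[\eps]]$-lattices $\lat X$ and $\lat Y$.
\item $\lat X$ spans a sum of copies of the $\lat K_{jp'\pm a_*,1}$, and $\lat Y$ spans a sum of copies of the $\lat K_{1,kp\pm b_*}$. Here $j,k\geqslant0$, $0\leqslant a_*<p'$ and $0\leqslant b_*<p$, and non-positive labels are omitted.
\item $W$ is the reduction of a lattice $\lat W$ in the generic fusion product of these spans.
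\end{itemize}
Choose $\hat a=\pm a_*$ and $\hat b=\pm b_*$, with signs to be fixed shortly, and put $\rho_\pm=\hat a\pm jp'$ and $\sigma_\pm=\hat b\pm kp$. The labels of $\lat W$ are among the $(|\rho_\pm|,|\sigma_\pm|)$. Let $\pi$ project onto the summands with second label $|\sigma_+|$, except that we set $\pi=0$ if $|\sigma_+|=|\sigma_-|$. Define $\pi'$ in the same way for the first label.

On each space $(\lat K_{r,s})_{[\Delta]}$, the operator $L_0-\Delta$ acts as
\begin{equation} \label{eqnShift}
h_{r,s}(\tau)-h_{r,s}(t)=\frac{p^2(r^2-1)(e^\eps-1)+p'^2(s^2-1)(e^{-\eps}-1)}{4pp'}.
\end{equation}
On $\lat Y$, it is thus a scalar divisible by $\eps$, plus $p'k\hat b(e^{-\eps}-1)\pi$. Hence $\eps\pi$ preserves $\lat Y$, and similarly $\eps\pi'$ preserves $\lat X$. By Lemma~\ref{lemFuse}, both preserve $\lat W$. Denoting reduction by a bar, we have
\begin{equation} \label{eqnNs}
N_\row=-p'k\hat b\;\red{\eps\pi},\qquad N_\col=pj\hat a\;\red{\eps\pi'}.
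\end{equation}
These square to zero because $\pi$ and $\pi'$ are idempotent. Their sum is $N$ because (\ref{eqnShift}) is the sum of its values at $(r,1)$ and $(1,s)$. In particular, $N^2=2N_\row N_\col$.

We may assume that $W^{h'}\neq0$. Some label of $\lat W$ then lies in the class of $w$, so the signs can be chosen to make $p\rho_\pm+p'\sigma_\pm\in\mathcal X$ for one of the four pairs. It follows that this holds for all four. Proposition~\ref{propEigen} gives the eigenvalue of $Z$ for each pair; if a pair contributes nothing to $\lat W^{h'}$, we assign it the value $\kappa g\eps$. Expand $Z$ in terms of $1$, $\pi$, $\pi'$ and $\pi\pi'$. The coefficient of $\pi\pi'$ is the alternating sum of the four eigenvalues, which is $O(\eps^2)$ by (\ref{eqnSeparate}). Reducing modulo $\eps$, we obtain
\begin{equation} \label{eqnReduced}
Z=\kappa\bigl(G(\sigma_+)-G(\sigma_-)\bigr)\red{\eps\pi}+\kappa\bigl(G'(\rho_+)-G'(\rho_-)\bigr)\red{\eps\pi'}+\gamma\;\red{\eps\pi}\;\red{\eps\pi'}
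\end{equation}
on $W^{h'}$, for some $\gamma\in\CC$. The last term is a multiple of $N^2$.

If $N_\row$ vanishes on $W^{h'}$, then so do the first term of (\ref{eqnReduced}) and the first term on the right of (\ref{eqnMain}). Suppose that it does not vanish. We claim that $\hat b=n$. By Proposition~\ref{propLattices}, every composition factor of $N_YY$ is $\Irr_{1,kp+b_*}$. So $\Irr(w)$, which is not in the Kac table, occurs in $X\fuse\Irr_{1,kp+b_*}$. The labels of a summand of the $i$-th power of $\Kac_{2,1}$ are congruent to $i+1$ modulo $2$. Lemma~\ref{lemFactors} therefore gives
\[
w\equiv p\rho_++p'(kp+b_*)\pmod{2p}.
\]
We also have $w\equiv p\rho_++p'(kp+\hat b)\pmod{2p}$. As $p\nmid p'b_*$, this rules out $\hat b=-b_*$. Thus $0<\hat b<p$, and $\hat b\equiv n\pmod p$ proves the claim.

With $\hat b=n$, both lines of (\ref{eqnSeparate}) give $G(\sigma_+)-G(\sigma_-)=2kpp'$. By (\ref{eqnNs}), the first term of (\ref{eqnReduced}) is
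\[
-\frac{2p\kappa}{n}N_\row=\frac tnB\,N_\row.
\]

The mirror argument shows that $\hat a=a$ whenever $N_\col$ is non-zero on $W^{h'}$. If $l\geqslant1$, then $G'(\rho_+)=G'(\rho_-)$ and the second term of (\ref{eqnReduced}) vanishes. If $l=0$, then $a=m$ and $G'(\rho_+)-G'(\rho_-)=2jpp'$, so this term is
\[
\frac{2p'\kappa}{m}N_\col=-\frac1mB\,N_\col.
\]
In every case, we arrive at (\ref{eqnMain}).
\end{proof}

\section{Rank $2$ Couplings and Duality} \label{secRank2}

For $k\geqslant1$ and $0<n<p$, repeated fusion of $\Kac_{1,2}$ generates a staggered module $\Stag_{1,kp+n}$ (Proposition~\ref{propStaggered}). For $1\leqslant r\leqslant p'$, put
\[
\Stag_{r,kp+n}=\Kac_{r,1}\fuse\Stag_{1,kp+n}.
\]
By exactness, this has the highest weight submodule $\Kac_{r,kp-n}$ with quotient $\Kac_{r,kp+n}$. Their dimensions are $h=h_{m,n}$ and $h'=h+mn$, where $m=kp'-r$. When $m=0$, the Jordan cell is at the top of the module and there is no coupling. Otherwise, let $\phi$ be the highest weight state. The coupling $\beta_{r,kp+n}$ is defined by
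\begin{equation} \label{eqnDefBeta}
N\lambda=A_{m,n}\phi,\qquad A_{m,n}^\dag\lambda=\beta_{r,kp+n}\,\phi.
\end{equation}
The dual modules $\Stag_{jp'+m,s}$, with $j\geqslant1$, $0<m<p'$ and $1\leqslant s\leqslant p$, are the mirror images of these.

\begin{theorem} \label{thmRank2}
For $kp'>r$ and $jp>s$, respectively,
\begin{equation} \label{eqnRank2}
\beta_{r,kp+n}=\frac tn\,B_{kp'-r,\,n}\qquad\text{and}\qquad\beta_{jp'+m,s}=-\frac1m\,B_{m,\,jp-s}.
\end{equation}
\end{theorem}
\begin{proof}
On $W=\Stag_{r,kp+n}$, we have $N=N_\row$ and $N^2=0$. By exactness, Proposition~\ref{propStaggered} and (\ref{eqnIrr}), the image of $N$ is $\Kac_{r,1}\fuse\Irr_{1,kp+n}\cong\Irr_{r,kp+n}$. So $N=Ne_{h'}\neq0$ on $W_{[h']}$. The space $W_{[h]}$ is one-dimensional. Lemma~\ref{lemGauge} and Theorem~\ref{thmMain} now give $A_{m,n}A_{m,n}^\dag=\beta^\row_{m,n}N$ on all of $W_{[h']}$. Since $\beta^\row_{m,n}\neq0$, the first equation of (\ref{eqnDefBeta}) has a solution with $A_{m,n}\phi\neq0$, and every solution satisfies the second with the stated constant. The other formula is the mirror image.
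\end{proof}

Take $p'=2$ and $r=k=1$. Evaluating (\ref{eqnB}), we find that
\begin{equation}
\beta_{1,p+n}=(-1)^n\frac{\bigl((n-1)!\bigr)^2}{2p^{2n-1}}\prod_{i=-n}^{n-1}(p+2i)\qquad(0<n<p).
\end{equation}
The renormalisation in \cite[Sec.~5]{MR} multiplies the singular vector by $-p^n/2(n-1)!$. It turns this expression into $(-1)^n\frac p8\prod_{i=-n}^{n-1}(p+2i)$, which is the formula conjectured there. Similarly, $k=2$ and $n=1$ give $\beta_{1,2p+1}=-\frac32(p^2-1)(p^2-4)(3p-2)$, in agreement with \cite{MR} after renormalisation.

For every entry $(m,n)$ of every Kac table, (\ref{eqnRank2}) also gives the duality relation
\begin{equation} \label{eqnDuality}
\beta_{p'+m,\,p-n}=-\frac{np'}{mp}\,\beta_{p'-m,\,p+n}.
\end{equation}
The case $p'=2$ is the conjecture of \cite[Sec.~6]{MR}.

\section{Rank $3$ Couplings} \label{secRank3}

Let $0<a<p'$, $0<b<p$ and $k\geqslant1$, and consider
\begin{equation}
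W=\Stag_{p'+a,1}\fuse\Stag_{1,kp+b}.
\end{equation}
These products are the rank $3$ modules $\mathcal R^{a,b}_{p',kp}$ of Rasmussen and Pearce \cite{RP}. The character of $W$ is the sum of those of the four $\Kac_{p'\pm a,kp\pm b}$. Put $l=k-1$, $w=lpp'+pa+p'b$ and $h'=\Delta_w$.

\begin{lemma} \label{lemRank3}
$N^2W\cong\Irr(w)$. In particular, $N^2=N^2e_{h'}$ has rank $1$ on $W_{[h']}$.
\end{lemma}
\begin{proof}
Call the two factors $X$ and $Y$. They are rigid, being summands of powers of rigid modules. So $N_X$ and $N_Y$ correspond to non-zero maps $f\colon\Kac_{1,1}\to X\fuse X^*$ and $f'\colon\Kac_{1,1}\to Y\fuse Y^*$. If $f'$ were not injective, its image would be $\Irr_{1,1}$. But $Y\fuse Y^*$ is a summand of a power of $\Kac_{1,2}$, which is filtered by the $\Kac_{1,s}$. None of these has $\Irr_{1,1}$ as a submodule, since their socles are $\Irr_{1,s'}$ with $s'\geqslant p$. So $f'$ is injective. By exactness, $(\id\fuse f')\circ f\neq0$, and this map corresponds to $N_X\fuse N_Y=\frac12N^2$.

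Suppose now that $v\in W^{\Delta_u}$ has $N^2v\neq0$. Then $v$, $N_\row v$, $N_\col v$ and $N_\row N_\col v$ are linearly independent. Kac modules are multiplicity-free, so $\Irr(u)$ occurs in all four of them and these vectors form a basis of $W^{\Delta_u}$. By (\ref{eqnKacStructure}), the only factor common to $\Kac_{p'-a,kp-b}$ and $\Kac_{p'-a,kp+b}$ is $\Irr(w)$. Thus $N^2W$ has exactly one composition factor, namely $\Irr(w)$.
\end{proof}

Choose any $\mu\in W_{[h']}$ for which $\chi=\frac12N^2\mu$ is non-zero. This state generates the rank $3$ Jordan cell. The form of the coupling depends on whether the top of $W$ is itself a Jordan cell.

\begin{theorem} \label{thmRank3}
Let $h$ be the lowest dimension occurring in $W$.
\begin{enumerate}
\item If $k\geqslant2$, put $A=A_{lp'+a,\,b}\,A_{a,\,lp-b}$. There is a highest weight state $\phi\in W_{[h]}$ with $A\phi=\chi$, and
\begin{equation} \label{eqnRank3a}
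A^\dag\mu=\beta^\col_{a,\,lp-b}\,\beta^\row_{lp'+a,\,b}\;\phi=-\frac{t}{ab}\,B_{a,\,lp-b}\,B_{lp'+a,\,b}\;\phi.
\end{equation}
\item If $k=1$, put $A=A_{a,b}$. There is a highest weight state $\phi\in W_{[h]}$ with $A\phi=\chi$, and
\begin{equation} \label{eqnRank3b}
A^\dag N_\col\mu=\beta^\row_{a,b}\,\phi,\qquad A^\dag N_\row\mu=\beta^\col_{a,b}\,\phi,\qquad A^\dag N\mu=\frac{at-b}{ab}\,B_{a,b}\,\phi.
\end{equation}
Moreover, $(AA^\dag)^2=\beta^\row_{a,b}\beta^\col_{a,b}\,N^2$ on $W_{[h']}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The four Kac modules have lowest dimensions $\Delta_u$ with $u=lpp'\pm pa\pm p'b$.

(1) The least value of $|u|$ is attained only at $u_0=lpp'-pa-p'b$, so $W_{[h]}$ is one-dimensional. The link $(a,lp-b)$ leads from $u_0$ to $u_1=lpp'+pa-p'b$, and the link $(lp'+a,b)$ leads from $u_1$ to $w$. Use the subscripts $1$ and $2$ for these links. Applying Lemma~\ref{lemGauge} to $A_1$ and to $A=A_2A_1$ gives
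\[
AA^\dag=e_{h'}A_2Z_1A_2^\dag e_{h'}.
\]
By Lemma~\ref{lemRank3}, $N^2$ vanishes on $W^{\Delta_{u_1}}$, so (\ref{eqnMain}) is an equality for $Z_1$. As $N_\row$ and $N_\col$ are endomorphisms of $W$, we obtain
\[
AA^\dag=\bigl(\beta^\row_1N_\row+\beta^\col_1N_\col\bigr)Z_2.
\]
Now $\beta_2^\col=0$ because $lp'+a>p'$, and both $N_\row$ and $N_\col$ annihilate $N^2W$. Theorem~\ref{thmMain} therefore gives $AA^\dag=\frac12\beta_1^\col\beta_2^\row N^2$ on $W_{[h']}$. The coefficient is non-zero, and applying this identity to $\mu$ gives the result.

(2) Here $h=h_{a,b}$ and $W_{[h]}$ is two-dimensional. On it, $N_\row$ and $N_\col$ are commuting nilpotent operators, so they have rank at most $1$ and are linearly dependent. Lemma~\ref{lemGauge} and Theorem~\ref{thmMain} give
\begin{equation} \label{eqnTwoIds}
AN_\col A^\dag=N_\col Z_{a,b}=\tfrac12\beta^\row_{a,b}N^2,\qquad AN_\row A^\dag=N_\row Z_{a,b}=\tfrac12\beta^\col_{a,b}N^2
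\end{equation}
on $W_{[h']}$. Both operators are thus non-zero on $W_{[h]}$, and their common image is spanned by a highest weight state $\phi$, which we may normalise by $A\phi=\chi$. Applying (\ref{eqnTwoIds}) to $\mu$ gives the first two equations of (\ref{eqnRank3b}), and the third is their sum.

Finally, (\ref{eqnNorm}) shows that $A^\dag A=\nu_{a,b}N$ on $W_{[h]}$. Hence
\[
(AA^\dag)^2=\nu_{a,b}\,ANA^\dag=\tfrac12\nu_{a,b}\bigl(\beta^\row_{a,b}+\beta^\col_{a,b}\bigr)N^2=-\frac{t}{ab}B_{a,b}^2\,N^2,
\]
as required.
\end{proof}

No gauge appears in this theorem, and the constants do not depend on the choice of $\mu$. For percolation, $\Stag_{3,1}\fuse\Stag_{1,7}$ has its rank $3$ cell at dimension $5$, with coupling $-\frac{1400}9$. The two sides of (\ref{eqnRoutes}) correspond to the two factorisations of its singular vector. Similarly, $\Stag_{3,1}\fuse\Stag_{1,8}$ has coupling $-\frac{10780000}{729}$ at dimension $7$.

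For $\Stag_{3,1}\fuse\Stag_{1,5}$, rescale $A$ to $L_{-2}-\frac32L_{-1}^2$. The three constants in (\ref{eqnRank3b}) become $-\frac58$, $\frac56$ and $\frac5{24}$, and $(AA^\dag)^2=-\frac{25}{48}N^2$. This last number also appears in the rank $3$ cell of the bulk $c=0$ theories studied in \cite{HS}.

\section{Inconsistencies Revisited} \label{secIncons}

For each entry $(m,n)$ of the Kac table, the modules $\Stag_{p'-m,p+n}$ and $\Stag_{p'+m,p-n}$ have the same highest weight submodule $\Kac_{p'-m,p-n}$. By (\ref{eqnDuality}), their couplings have opposite signs. The argument of Gurarie and Ludwig \cite{GL}, which was extended to $\mathsf M(2,p)$ in \cite{MR}, therefore applies to every entry of every Kac table. In algebraic terms, it runs as follows. Suppose that a module with an invariant symmetric bilinear form contains both staggered modules, with a common highest weight state $\phi$. Let $\lambda_\row$ and $\lambda_\col$ be the two partners of $\chi=A_{m,n}\phi$. Since $N$ is self-adjoint,
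\begin{equation}
\beta^\row_{m,n}\langle\phi|\phi\rangle=\langle N\lambda_\col|\lambda_\row\rangle=\langle\lambda_\col|N\lambda_\row\rangle=\beta^\col_{m,n}\langle\phi|\phi\rangle,
\end{equation}
and so $\langle\phi|\phi\rangle=0$.

A stronger conclusion is suggested in \cite[Sec.~6]{MR}, on grounds described there as non-rigorous: that no module can contain such a pair. This is not so, and fusion itself supplies counterexamples. Take $W=\Stag_{p'+m,1}\fuse\Stag_{1,p+n}$. Both factors are rigid, so the inclusions $\Kac_{p'-m,1}\subset\Stag_{p'+m,1}$ and $\Kac_{1,p-n}\subset\Stag_{1,p+n}$ embed both staggered modules in $W$. The two embeddings agree on $\Kac_{p'-m,p-n}$. The two couplings appear in (\ref{eqnRank3b}), with partners $N_\col\mu$ and $N_\row\mu$. There is no contradiction, because $\phi$ lies in the image of $N$ and is annihilated by $N$, which makes it null for every invariant form. The obstruction thus applies to theories which, like those of \cite{MR}, require this state to have non-zero norm.

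\section{Summary and Conclusions}

We have shown that, in any fusion product of Kac modules and irreducible modules, the action of the singular vector operators on multiplicity spaces is governed to leading order by the constants (\ref{eqnBetas}). These depend on the link alone, and not on the modules that were fused or on the depth at which the link occurs in them. The staggered modules of the first row and first column measure these constants one at a time. The rank $3$ modules measure their sums and products.

Two limitations should be noted. Theorem~\ref{thmMain} does not determine the term of order $N^2$ in $Z_{m,n}$, although this term drops out of all the couplings of Sections~\ref{secRank2} and~\ref{secRank3}. We have also assumed that $p,p'\geqslant2$, because this is the setting of \cite{MS}. The $\mathsf M(1,p)$ theories are therefore not covered.

\appendix

\section{Deforming Fusion Products} \label{appDeform}

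Put $\lat R=\CC[[\eps]]$. Working over this ring is a familiar device at these central charges \cite{TW}. A \emph{lattice} $\lat M$ is a finitely generated Virasoro submodule over $\lat R$ which spans a finite direct sum of the $\lat K_{r,s}$. The pairs $(r,s)$ that occur are its \emph{labels}. The \emph{standard} lattice of $\lat K_{r,s}$ is the one generated by a highest weight vector.

Every lattice lies inside a sum of standard ones. So $\lat M$ is the direct sum of the $\lat M_{[h]}$, and each of these is free of finite rank. The reduction $\red{\lat M}=\lat M/\eps\lat M$ has character $\sum\ch\Kac_{r,s}$, summed over the labels with multiplicity. For $r=1$ or $s=1$, the standard lattice reduces to $\Kac_{r,s}$.

\begin{lemma} \label{lemFuse}
Let $\lat M'$ be a lattice with labels in the first row. Let $\lat M$ be either the standard lattice of $\lat K_{1,2}$, or a lattice with labels in the first column. Suppose that $\red{\lat M}\fuse\red{\lat M'}$ has the character predicted by the generic fusion rules. Then it is the reduction of a lattice $\lat W$ whose labels are given by those rules.

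In the second case, suppose that a multiple of the projection onto one label preserves $\lat M$ or $\lat M'$. Then the same multiple of the corresponding projection preserves $\lat W$, and it reduces to the induced endomorphism of the fusion product.
\end{lemma}
\begin{proof}
Consider a $P(1)$-intertwining map between three irreducible highest weight modules. The Ward identities express each of its matrix elements between Poincar\'e-Birkhoff-Witt monomials as the three-point constant of the primaries, multiplied by a polynomial in $c$ and the three dimensions with rational coefficients. The conditions for these expressions to define an intertwining map are therefore identities between Laurent polynomials in the parameter $t$. For the channels listed in Section~\ref{secNotation}, they hold at transcendental values, and so they hold at $\tau$.

Summing over all pairs of summands and all channels, we obtain an intertwining map $I$ from the spans of $\lat M$ and $\lat M'$ to their generic fusion product. Let $\lat W$ be the $\lat R$-span of the components, in the spaces indexed by $[h]$, of the vectors $I(v\otimes v')$ with $v\in\lat M$ and $v'\in\lat M'$. It is a submodule because
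\[
L_kI(v\otimes v')=I(v\otimes L_kv')+\sum_{i\geqslant0}\binom{k+1}{i}I(L_{i-1}v\otimes v').
\]
It spans the generic product, because the channels for each pair of summands are inequivalent irreducible modules and $I$ is non-zero in each.

Now $\lat M$ and $\lat M'$ lie in sums of standard lattices, on which the matrix elements of $I$ are polynomial. So any fixed linear functional on a weight space has poles of bounded order on $\lat W$. Each $\lat W_{[h]}$ is therefore free of finite rank, and $\red{\lat W}$ has the generic character.

The map $I$ reduces to an intertwining map whose components span $\red{\lat W}$. The universal property gives a surjection $\red{\lat M}\fuse\red{\lat M'}\to\red{\lat W}$, which is an isomorphism because the characters agree. By Nakayama's lemma, lifts of a finite set of homogeneous generators of $\red{\lat W}$ generate $\lat W$. Finally, $I$ intertwines the projections onto labels, which proves the last statement.
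\end{proof}

\begin{lemma} \label{lemSplit}
Suppose that the labels of a lattice are divided into two sets, and that no Kac module from one set shares a composition factor with a Kac module from the other. Then the lattice is the direct sum of its two projections.
\end{lemma}
\begin{proof}
Let $\lat M_1$ and $\lat M_2$ be the projections of $\lat M$. The module $(\lat M_1\oplus\lat M_2)/\lat M$ is a quotient of each $\lat M_i$. Its reduction therefore has no composition factors, and it vanishes by Nakayama's lemma.
\end{proof}

We say that a lattice has \emph{type} $(k,b)$, where $k\geqslant0$ and $0\leqslant b<p$, if its labels are among the $(1,kp\pm b)$. Types in the first column are defined in the mirror fashion.

\begin{proposition} \label{propLattices}
\leavevmode
\begin{enumerate}
\item Every fusion power of $\Kac_{1,2}$ is the reduction of a direct sum of lattices, each of which has a type. The same is true of $\Kac_{2,1}$.
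\item If $\lat Y$ is such a summand in the first row, of type $(k,b)$, then every composition factor of $N\red{\lat Y}$ is $\Irr_{1,kp+b}$. Moreover, $N=0$ unless $k,b\geqslant1$.
\item Lemma~\ref{lemFuse} applies to any such summand $\lat X$ in the first column, together with any such summand $\lat Y$ in the first row.
\end{enumerate}
\end{proposition}
\begin{proof}
We first note that the $\Irr_{1,s}$ with $s$ of fixed parity are pairwise inequivalent. Indeed, $h_{1,s}=h_{1,s'}$ with $s\neq s'$ forces $p'(s+s')=2p$, so that $p'=2$ and $s+s'=p$ is odd.

(1) We use induction, starting from $\Kac_{1,1}$, which has type $(0,1)$. Fusing with $\Kac_{1,2}$ is exact, so the character of the product depends only on the character of the other factor. By (\ref{eqnMS}), Lemma~\ref{lemFuse} applies. Type $(k,0)$ gives type $(k,1)$. Type $(k,b)$ with $b>0$ gives the labels $kp\pm(b-1)$ and $kp\pm(b+1)$. The factors of $\Kac_{1,s}$ are $\Irr_{1,s'}$ with $s'\equiv\pm s\pmod{2p}$, so Lemma~\ref{lemSplit} separates these two sets of labels. If $b+1=p$, it also separates $(k-1)p$ from $(k+1)p$, because those Kac modules are irreducible.

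(2) If there is only one label, then $N=0$ by (\ref{eqnShift}). Otherwise, let $\pi_\pm$ be the projections onto the labels $kp\pm b$. By (\ref{eqnShift}), $N$ is a non-zero multiple of $\red{\eps\pi_+}=-\red{\eps\pi_-}$. It therefore factors through the reductions of both $\pi_+\lat Y$ and $\pi_-\lat Y$. By (\ref{eqnKacStructure}), their only common composition factor is $\Irr_{1,kp+b}$.

(3) The module $\red{\lat Y}$ is rigid, so fusing with it is exact. The character of $\red{\lat X}$ is an integer combination of the characters of the powers of $\Kac_{2,1}$. The fusion of each power with $\red{\lat Y}$ has the generic character, by exactness and the mirror image of (\ref{eqnMS}). The same therefore holds for $\red{\lat X}$.
\end{proof}

The modules in the next proposition are well known \cite{MR,MY,Xu}. We include the argument because we need them as reductions of lattices.

\begin{proposition} \label{propStaggered}
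For $k\geqslant1$ and $0<b<p$, some fusion power of $\Kac_{1,2}$ has a summand $\Stag_{1,kp+b}$ of type $(k,b)$ with an exact sequence
\begin{equation} \label{eqnStag}
0\longrightarrow\Kac_{1,kp-b}\longrightarrow\Stag_{1,kp+b}\longrightarrow\Kac_{1,kp+b}\longrightarrow0.
\end{equation}
The image of $N$ on this summand is $\Irr_{1,kp+b}$.
\end{proposition}
\begin{proof}
In the induction of Proposition~\ref{propLattices}, keep at each step the summand which contains the largest label. This produces $\Kac_{1,kp}$, then $\Stag_{1,kp+1}=\Kac_{1,2}\fuse\Kac_{1,kp}$, and so on up to $\Kac_{1,(k+1)p}$. The sequences (\ref{eqnStag}) follow from (\ref{eqnMS}) and exactness. In view of part (2) of that proposition, it remains to show that $N\neq0$. For $b=1$, this was quoted in Section~\ref{secNotation}.

Let $b>1$, put $s=kp+b$, and suppose that $N=0$ on $\Stag_{1,s}$ but not on $\Stag_{1,s-1}$. Then $\pi_\pm$ preserve the lattice of $\Stag_{1,s}$, which therefore splits. The reduction of the summand with label $kp-b$ contains the state of lowest dimension, so it is $\Kac_{1,kp-b}$. Thus (\ref{eqnStag}) splits, and $\dim\Hom(\Kac_{1,s},\Stag_{1,s})\geqslant2$ by (\ref{eqnKacStructure}).

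On the other hand, the self-duality of $\Kac_{1,2}$ embeds this space in
\[
\Hom(\Kac_{1,s-1}\oplus\Kac_{1,s+1},\,\Stag_{1,s-1}).
\]
The module $\Kac_{1,s+1}$ shares no composition factor with the target. A map from $\Kac_{1,s-1}$ cannot split the sequence for $\Stag_{1,s-1}$, so it lands in $\Kac_{1,kp-b+1}$, where it is unique up to scale. The dimension is therefore at most $1$, a contradiction.
\end{proof}

\section{Composition Factors} \label{appFactors}

The fusion of $\Kac_{2,1}$ with irreducible modules was determined in \cite{MS}. We need only characters, which are quickly rederived. Fix $0<b<p$ and put
\begin{equation}
\Lambda_{r,k}=\sum_{i\geqslant0}\Bigl(\ch\Kac_{r,(k+2i)p+b}-\ch\Kac_{r,(k+2i+2)p-b}\Bigr).
\end{equation}
Call $(r,k)$ \emph{admissible} if $1\leqslant r\leqslant p'$, $k\geqslant0$ and $(r,k)\neq(p',0)$. For such pairs, iterating (\ref{eqnKacStructure}) gives $\Lambda_{r,k}=\ch\Irr_{r,kp+b}$.

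We may fuse these sequences with $\Kac_{2,1}$, or with $\Kac_{r,1}$ for $r\leqslant p'$, without losing exactness. The remainder after finitely many steps is a quotient of the product with a Kac module of large second label, so its lowest dimension tends to infinity. For admissible $(r,k)$, it follows that
\begin{equation} \label{eqnIrr}
\ch\bigl(\Kac_{2,1}\fuse\Irr_{r,kp+b}\bigr)=\Lambda_{r-1,k}+\Lambda_{r+1,k}\qquad\text{and}\qquad\Kac_{r,1}\fuse\Irr_{1,kp+b}\cong\Irr_{r,kp+b}.
\end{equation}
The irreducible modules not listed here are the Kac modules $\Kac_{r,kp}$ with $r\leqslant p'$. Every irreducible module therefore has the form $X\fuse Y$ of Section~\ref{secGeneral}.

\begin{lemma} \label{lemFactors}
Let $s>p$ with $p\nmid s$. Suppose that $\Irr(u)$, with $u>0$, is not in the Kac table and occurs in the fusion of $\Irr_{1,s}$ with the $i$-th power of $\Kac_{2,1}$. Then $u\equiv p's+p(i+1)\pmod{2p}$.
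\end{lemma}
\begin{proof}
Write $s=k_0p+b$ with $0<b<p$. The characters of the Kac modules give
\[
\Lambda_{0,k}=\Lambda_{p',0}=0\qquad\text{and}\qquad\Lambda_{p'+1,k}=\Lambda_{1,k-1}+\Lambda_{p'-1,k}+\Lambda_{1,k+1}\quad(k\geqslant1).
\]
By (\ref{eqnIrr}), fusing $\Irr_{r,kp+b}$ with $\Kac_{2,1}$ therefore produces only factors of the same form, with admissible labels, and it reverses the parity of $kp'-r$. After $i$ steps, every factor is thus some $\Irr_{r,kp+b}$ with $kp'-r\equiv k_0p'+i+1\pmod2$. If $k=0$, it lies in the Kac table. Otherwise it is $\Irr(u)$ with $u=p'b+p(kp'-r)>0$, and the congruence follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{GL} V Gurarie and A Ludwig. Conformal field theory at central charge $c=0$ and two-dimensional critical systems with quenched disorder. arXiv:hep-th/0409105.
\bibitem{MR07} P Mathieu and D Ridout. From percolation to logarithmic conformal field theory. arXiv:0708.0802.
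\bibitem{MR} P Mathieu and D Ridout. Logarithmic $\mathsf M(2,p)$ minimal models, their logarithmic couplings, and duality. arXiv:0711.3541.
\bibitem{KR} K Kyt\"ol\"a and D Ridout. On staggered indecomposable Virasoro modules. \emph{J. Math. Phys.} 50:123503, 2009.
\bibitem{VJS} R Vasseur, J Jacobsen and H Saleur. Indecomposability parameters in chiral logarithmic conformal field theory. \emph{Nucl. Phys.} B851:314--345, 2011.
\bibitem{GV} A Gainutdinov and R Vasseur. Lattice fusion rules and logarithmic operator product expansions. arXiv:1203.6289.
\bibitem{Zam} Al Zamolodchikov. Higher equations of motion in Liouville field theory. arXiv:hep-th/0312279.
\bibitem{Yan} S Yanagida. Norm of logarithmic primary of Virasoro algebra. arXiv:1010.0528.
\bibitem{Rid} D Ridout. Non-chiral logarithmic couplings for the Virasoro algebra. arXiv:1203.3247.
\bibitem{Cro} M Cromer. Free field realisations of staggered modules in 2D logarithmic CFTs. arXiv:1612.02909.
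\bibitem{NR} R Nivesvivat and S Ribault. Logarithmic CFT at generic central charge: from Liouville theory to the $Q$-state Potts model. arXiv:2007.04190.
\bibitem{CJORY} T Creutzig, C Jiang, F Orosz Hunziker, D Ridout and J Yang. Tensor categories arising from the Virasoro algebra. \emph{Adv. Math.} 380:107601, 2021.
\bibitem{MS} R McRae and V Sopin. Fusion and (non)-rigidity of Virasoro Kac modules in logarithmic minimal models at $(p,q)$-central charge. arXiv:2302.08907.
\bibitem{MY} R McRae and J Yang. The non-semisimple Kazhdan-Lusztig category for affine $\mathfrak{sl}_2$ at admissible levels. arXiv:2312.01088.
\bibitem{Xu} S Xu. Exactness and Drinfeld-Sokolov realization of the McRae-Yang tensor functors. arXiv:2608.13869.
\bibitem{EF} H Eberle and M Flohr. Virasoro representations and fusion for general augmented minimal models. arXiv:hep-th/0604097.
\bibitem{RP} J Rasmussen and P Pearce. Fusion algebras of logarithmic minimal models. arXiv:0707.3189.
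\bibitem{Nak} H Nakano. Projective covers of the simple modules for the triplet $W$-algebra $\mathcal W_{p_+,p_-}$. arXiv:2305.12448.
\bibitem{HS} Y He and H Saleur. A note on the identity module in $c=0$ CFTs. arXiv:2109.05050.
\bibitem{IK} K Iohara and Y Koga. \emph{Representation Theory of the Virasoro Algebra}. Springer, 2011.
\bibitem{HLZ} Y-Z Huang, J Lepowsky and L Zhang. Logarithmic tensor category theory, III. arXiv:1012.4197.
\bibitem{FZ} I Frenkel and M Zhu. Vertex algebras associated to modified regular representations of the Virasoro algebra. \emph{Adv. Math.} 229:3468--3507, 2012.
\bibitem{MRR} A Morin-Duchesne, J Rasmussen and D Ridout. Boundary algebras and Kac modules for logarithmic minimal models. arXiv:1503.07584.
\bibitem{Fie} P Fiebig. Centers and translation functors for the category $\mathcal O$ over Kac-Moody algebras. \emph{Math. Z.} 243:689--717, 2003.
\bibitem{TW} A Tsuchiya and S Wood. On the extended $W$-algebra of type $\mathfrak{sl}_2$ at positive rational level. arXiv:1302.6435.
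\end{thebibliography}

\end{document}
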